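\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\usepackage{hyperref}

\newtheorem{tet}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{kov}[tet]{Corollary}
\theoremstyle{remark}
\newtheorem{prob}{Problem}
\DeclareMathOperator{\MB}{MB}
\DeclareMathOperator{\MC}{MC}

\begin{document}

\title{A greedy construction of thin multiplicative complements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kocsis, Matolcsi, S\'andor and T\H{o}t\H{o}s on multiplicative complements of optimal density. The construction consists of one greedy rule, and the prime number theorem is the only nontrivial arithmetic input.
\end{abstract}

\section{Introduction}

Write $\mathbb{Z}^+=\{1,2,\ldots\}$, and for $A\subseteq\mathbb{Z}^+$, let $A(x)=|A\cap[1,x]|$ be its \textit{counting function}. Given $A_1,\ldots,A_h\subseteq\mathbb{Z}^+$, put
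\[
S_{A_1,\ldots,A_h}(n)=|\{(m_1,\ldots,m_h)\in A_1\times\cdots\times A_h:m_1\cdots m_h=n\}|.
\]
If this number is positive for every $n\in\mathbb{Z}^+$, then $(A_1,\ldots,A_h)$ is called a \textit{multiplicative complement of order $h$}, written $(A_1,\ldots,A_h)\in\MC_h$. A set $A$ with $(A,\ldots,A)\in\MC_h$ is a \textit{multiplicative basis of order $h$}, written $A\in\MB_h$.

The order of magnitude of the thinnest bases was found by Raikov in 1938.

\begin{tet}[{\cite{R}}]
Let $h\in\mathbb{Z}^+$. The quantity $\displaystyle\limsup_{x\to\infty}A(x)\frac{\log^{1-\frac1h}x}{x}$ is
\begin{enumerate}
\item at least $1/\Gamma(\frac1h)$ for every $A\in\MB_h$;
\item finite for some $A\in\MB_h$.
\end{enumerate}
\end{tet}

In 2018, Pach and S\'andor \cite{PS} obtained bounds independent of $h$ in both parts. In 2022, Kocsis, Matolcsi, S\'andor and T\H{o}t\H{o}s raised the lower bound further and extended Raikov's inequality to several sets.

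\begin{tet}[{\cite[Th. 3]{KMST}}]\label{basis}
If $h\in\mathbb{Z}^+$ and $A\in\MB_h$, then $\displaystyle\limsup_{x\to\infty}A(x)\frac{\log^{1-\frac1h}x}{x}\ge\frac{\sqrt[h]{h!}}{\Gamma(\frac1h)}$.
\end{tet}

\begin{tet}[{\cite[Th. 5]{KMST}}]\label{lower}
Let $\tau_1,\ldots,\tau_h\in(0,1)$ have sum $1$, and let $A_1,\ldots,A_h\subseteq\mathbb{Z}^+$ be such that each $\displaystyle\alpha_i=\limsup_{x\to\infty}A_i(x)\frac{\log^{1-\tau_i}x}{x}$ is finite. Then,
\[
\prod_{i=1}^h\Gamma(\tau_i)\alpha_i\ge\liminf_{x\to\infty}\frac1x\sum_{n\le x}S_{A_1,\ldots,A_h}(n).
\]
\end{tet}

For a multiplicative complement, this gives $\prod_i\Gamma(\tau_i)\alpha_i\ge1$. Their main theorem, which is the subject of this paper, says that every case of equality occurs.

\begin{tet}[{\cite[Th. 7]{KMST}}]\label{main}
Let $\tau_1,\ldots,\tau_h\in(0,1)$ have sum $1$, and let $a_1,\ldots,a_h\in(0,\infty)$ have product $1$. Then, some $(A_1,\ldots,A_h)\in\MC_h$ satisfies
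\[
\lim_{x\to\infty}A_i(x)\frac{\log^{1-\tau_i}x}{x}=\frac{a_i}{\Gamma(\tau_i)}\qquad(1\le i\le h).
\]
\end{tet}

Following \cite{R} and \cite{KMST}, we split the primes into classes $P_1,\ldots,P_h$ and let $A_i$ consist of the integers with all prime factors in $P_i$. The class $P_i$ must meet two requirements: its relative density must be $\tau_i$, and its normalised Euler product must be $a_i$. In \cite{KMST}, these are met one after the other, within an induction over the classes. A set of the right density is chosen first, and its Euler product is then corrected by finitely many insertions or deletions and infinitely many exchanges of nearby primes. This uses primes in the intervals $[x,x+x^{0.6}]$ and a theorem on the subsums of a series. The sets $A_i$ are then counted by the Wirsing--Odoni theorem. We know of no other earlier proof.

The simplification is that only the second requirement needs attention. We give each prime in turn to any class whose Euler product is not ahead of its target. The error then stays within a constant multiple of the current step, and a telescoping sum shows that the densities are right automatically (Lemma \ref{greedy}). This replaces Lemmas 3 and 4 of \cite{KMST} and the induction, and it needs neither short intervals nor subsums. We also count the $A_i$ directly (Lemma \ref{count}), so no mean value theorem or Tauberian theorem is quoted, and the prime number theorem is used without an error term.

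The tools themselves are classical. The greedy rule is in the spirit of Riemann's rearrangement theorem; close relatives appear in the study of signed harmonic sums \cite{BMS} and in the chairman assignment problem \cite{T,LR}, and an unweighted greedy rule is the first step of the construction in \cite{KMST}. Lemma \ref{count} is a form of a special case of Wirsing's theorem \cite{W}. Its proof combines his use of Chebyshev's identity with a standard argument on regular variation \cite[Ch. 1]{BGT}, and reads off the constant from the Dirichlet series, as in \cite[Th. 1.1]{IK}. For completeness, we also prove Theorems \ref{basis} and \ref{lower}, by a condensed form of the arguments in \cite{R} and \cite{KMST}.

Take $\tau_i=\frac1h$ and $a_i=1$ in Theorem \ref{main}. The union of the $A_i$ is a basis, so together with Theorem \ref{basis}, one recovers the following.

\begin{kov}[{\cite{KMST}}]
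For $h\ge2$,
\[
\frac{\sqrt[h]{h!}}{\Gamma(\frac1h)}\le\inf_{A\in\MB_h}\limsup_{x\to\infty}A(x)\frac{\log^{1-\frac1h}x}{x}\le\frac{h}{\Gamma(\frac1h)}.
\]
\end{kov}

Our argument does not narrow this gap, and we close by recalling the question it raises.

\begin{prob}[{\cite[Problem 1]{KMST}}]
Is the upper bound in the corollary an equality for every $h\ge2$?
\end{prob}

\section{Proofs}

For $A\subseteq\mathbb{Z}^+$ and $s>1$, set $A[s]=\sum_{n\in A}n^{-s}$. Recall that $(s-1)\zeta(s)\to1$ as $s\searrow1$. To a function $f:\mathbb{Z}^+\to[0,\infty)$, we attach
\begin{equation}\label{gM}
g(t)=e^{-t}\sum_{n\le e^t}f(n),\qquad M(u)=\int_0^ug(t)\,dt=\sum_{n\le e^u}f(n)\Big(\frac1n-e^{-u}\Big).
\end{equation}
Since $\int_{(\log n)/u}^\infty(\frac1n-e^{-\lambda u})e^{-\lambda}\,d\lambda=\frac{u}{u+1}n^{-1-1/u}$, termwise integration gives
\begin{equation}\label{laplace}
\sum_{n=1}^\infty\frac{f(n)}{n^{1+1/u}}=\Big(1+\frac1u\Big)\int_0^\infty M(\lambda u)e^{-\lambda}\,d\lambda\qquad(u>0).
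\end{equation}

The first lemma is needed only for the two lower bounds.

\begin{lem}\label{abel}
Let $\tau>0$ and $F(s)=(s-1)^\tau\sum_nf(n)n^{-s}$. Then,
\[
\Gamma(\tau)\liminf_{t\to\infty}t^{1-\tau}g(t)\le\liminf_{s\searrow1}F(s)\le\limsup_{s\searrow1}F(s)\le\Gamma(\tau)\limsup_{t\to\infty}t^{1-\tau}g(t).
\]
\end{lem}

\begin{proof}
If $g(t)\le\beta t^{\tau-1}$ for large $t$, then $M(t)\le\beta t^\tau/\tau+C$ for some constant $C$ and all $t\ge0$. By (\ref{laplace}), $F(1+\frac1u)\le(1+\frac1u)(\beta\Gamma(\tau)+Cu^{-\tau})$. The same holds with all three inequalities reversed. Now let $u\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{basis}]
For $h=1$, we have $A=\mathbb{Z}^+$ and the claim is clear. For $h\ge2$, every positive integer is a product of $h$ distinct elements of $A$, or a square times a product of $h-2$ elements of $A$. Hence,
\[
\zeta(s)\le\frac{A[s]^h}{h!}+\zeta(2)A[s]^{h-2}.
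\]
As $s\searrow1$, this forces $A[s]\to\infty$, so the right-hand side is asymptotic to its first term. Thus $\liminf_{s\searrow1}(s-1)^{1/h}A[s]\ge\sqrt[h]{h!}$, and we apply Lemma \ref{abel} to the indicator function of $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $s\searrow1$ in the identity
\[
(s-1)\sum_{n=1}^\infty\frac{S_{A_1,\ldots,A_h}(n)}{n^s}=\prod_{i=1}^h(s-1)^{\tau_i}A_i[s].
\]
Use Lemma \ref{abel} with $\tau=1$ to bound the left-hand side from below, and with $\tau=\tau_i$ to bound each factor on the right from above.
\end{proof}

Theorem \ref{main} rests on the next two lemmas. The first one counts the integers generated by a set of primes.

\begin{lem}\label{count}
Let $\tau\in(0,1)$ and $a>0$. Let $Q$ be a set of primes with $Q(x)\sim\tau x/\log x$, and let $A$ be the set of positive integers all of whose prime factors lie in $Q$. If $(s-1)^\tau A[s]\to a$ as $s\searrow1$, then
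\[
A(x)\sim\frac{a}{\Gamma(\tau)}\,\frac{x}{\log^{1-\tau}x}.
\]
\end{lem}

\begin{proof}
Let $\psi(y)$ be the sum of $\log p$ over the prime powers $p^k\le y$ with $p\in Q$ and $k\ge1$. For every $\theta\in(0,1)$, we have $(Q(y)-y^\theta)\,\theta\log y\le\psi(y)\le Q(y)\log y$, and so $\psi(y)\sim\tau y$. Expanding $\log n=\sum_{p^k\mid n}\log p$ and writing $n=mp^k$, we get
\[
\sum_{n\le x,\;n\in A}\log n=\sum_{m\le x,\;m\in A}\psi\Big(\frac xm\Big).
\]
The left-hand side is $A(x)\log x+O(x)$, because $\sum_{n\le x}\log(x/n)\le x$. Put $L(x)=\sum_{m\le x,\;m\in A}1/m$, which tends to infinity since $A[s]$ is unbounded. For each $\eta>0$, there is $C_\eta$ with $|\psi(y)-\tau y|\le\eta y+C_\eta$ for all $y\ge1$, so the right-hand side is within $\eta xL(x)+C_\eta x$ of $\tau xL(x)$. Consequently,
\[
A(x)\log x\sim\tau xL(x).
\]

Let $g$ and $M$ be attached to the indicator function of $A$. Then $g(u)=e^{-u}A(e^u)\le1$, and $L(e^u)=M(u)+g(u)\sim M(u)$ by (\ref{gM}). The last display therefore reads
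\begin{equation}\label{ode}
\frac{g(u)}{M(u)}\sim\frac{\tau}{u}\qquad(u\to\infty).
\end{equation}
It follows that for each fixed $\lambda>0$,
\[
\frac{M(\lambda u)}{M(u)}=\exp\int_u^{\lambda u}\frac{g(t)}{M(t)}\,dt\to\lambda^\tau.
\]
Once $u$ is large, this ratio is at most $\max\{1,\lambda\}$ for all $\lambda>0$, since $M$ is increasing and $g(t)/M(t)\le1/t$ for large $t$. By (\ref{laplace}) and dominated convergence,
\[
au^\tau\sim A\Big[1+\frac1u\Big]\sim M(u)\int_0^\infty\lambda^\tau e^{-\lambda}\,d\lambda=\tau\Gamma(\tau)M(u).
\]
Now (\ref{ode}) gives $g(u)\sim au^{\tau-1}/\Gamma(\tau)$, which is the claim with $x=e^u$.
\end{proof}

The second lemma is the construction.

\begin{lem}\label{greedy}
Let $w_1,w_2,\ldots$ be positive numbers with $w_n\to0$, $w_{n-1}/w_n\to1$ and $\sum_nw_n=\infty$. Let $\tau_1,\ldots,\tau_h\in(0,1)$ have sum $1$, and let $b_1,\ldots,b_h\in\mathbb{R}$ have sum $0$. Then, there is a map $c:\mathbb{Z}^+\to\{1,\ldots,h\}$ such that for every $i$, the numbers $\varepsilon_i(n)=\mathbf{1}_{c(n)=i}-\tau_i$ satisfy
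\[
\sum_{n=1}^\infty\varepsilon_i(n)w_n=b_i\qquad\text{and}\qquad\sum_{n\le N}\varepsilon_i(n)=o(N).
\]
\end{lem}

\begin{proof}
We define $c$ recursively, keeping track of the deficits
\[
D_i(n)=b_i-\sum_{k\le n}\varepsilon_i(k)w_k\qquad(n\ge0).
\]
Whatever choices are made, $\sum_iD_i(n)=0$. We may therefore \textit{let $c(n)$ be any $i$ with $D_i(n-1)\ge0$}.

Fix $i$. We claim that for all large $n$,
\begin{equation}\label{barrier}
D_i(n)\ge-w_n.
\end{equation}
If $c(n)=i$, then (\ref{barrier}) holds by the rule. If $c(n)\ne i$, then $D_i(n)=D_i(n-1)+\tau_iw_n$. Thus (\ref{barrier}) holds infinitely often: otherwise, from some point on, $D_i(n)$ would stay negative while growing by $\tau_iw_n$ at every step, contrary to $\sum_nw_n=\infty$. Moreover, $w_{n-1}\le(1+\tau_i)w_n$ for large $n$, and then (\ref{barrier}) passes from $n-1$ to $n$ in both cases. This proves the claim.

As the deficits sum to zero, we obtain $|D_i(n)|\le hw_n$ for all $i$ and all large $n$. In particular, $D_i(n)\to0$, which is the first assertion. Also, $\delta_n=D_i(n)/w_n$ is bounded, so
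\[
\varepsilon_i(n)=\frac{D_i(n-1)-D_i(n)}{w_n}=\frac{w_{n-1}}{w_n}\,\delta_{n-1}-\delta_n=\delta_{n-1}-\delta_n+o(1).
\]
Summing over $2\le n\le N$ gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $p_1<p_2<\cdots$ be the primes, and set
\[
w_n=-\log\Big(1-\frac1{p_n}\Big),\qquad b_i=\log a_i.
\]
By the prime number theorem, $w_n\sim1/(n\log n)$, so Lemma \ref{greedy} applies. Put $P_i=\{p_n:c(n)=i\}$, and let $A_i$ be the set of positive integers all of whose prime factors lie in $P_i$. Grouping the prime factors of an integer by class shows that $(A_1,\ldots,A_h)\in\MC_h$.

It remains to check the two hypotheses of Lemma \ref{count}. First,
\[
P_i(x)=\tau_i\pi(x)+\sum_{n\le\pi(x)}\varepsilon_i(n)\sim\tau_i\frac{x}{\log x}.
\]
Second, for $s>1$, the Euler products give
\[
\log\frac{A_i[s]}{\zeta(s)^{\tau_i}}=-\sum_{n=1}^\infty\varepsilon_i(n)\log(1-p_n^{-s}).
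\]
At $s=1$, the series on the right converges to $\log a_i$ by Lemma \ref{greedy}. Since $-\log(1-p^{-s})=p^{-s}+O(p^{-2})$ uniformly for $s\ge1$, the series $\sum_n\varepsilon_i(n)p_n^{-s}$ also converges at $s=1$. The factors $p_n^{1-s}$ are monotone in $n$ and lie in $(0,1]$, so by Abel's test it converges uniformly for $s\ge1$. The displayed series then converges uniformly too, and its sum is continuous on $[1,\infty)$. Hence $A_i[s]/\zeta(s)^{\tau_i}\to a_i$, that is, $(s-1)^{\tau_i}A_i[s]\to a_i$ as $s\searrow1$.

Lemma \ref{count} now yields
\[
A_i(x)\sim\frac{a_i}{\Gamma(\tau_i)}\,\frac{x}{\log^{1-\tau_i}x}
\]
for every $1\le i\le h$, as required.
\end{proof}

\renewcommand{\refname}{Bibliography}
\begin{thebibliography}{9}

\bibitem{BMS} S. Bettin, G. Molteni and C. Sanna, \textit{Greedy approximations by signed harmonic sums and the Thue--Morse sequence}, Adv. Math. 366 (2020); arXiv:1805.00075.

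\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \textit{Regular Variation}, Cambridge University Press, 1987.

\bibitem{IK} H. Iwaniec and E. Kowalski, \textit{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{KMST} A. Kocsis, D. Matolcsi, Cs. S\'andor and Gy. T\H{o}t\H{o}s, \textit{Multiplicative complements I}, Acta Arith. 207 (2023), 101--120. Statement numbers and descriptions of proofs refer to arXiv:2204.00412.

\bibitem{LR} S. Liu and V. Reis, \textit{Weighted chairman assignment and flow-time scheduling}, ITCS 2026, LIPIcs 362, 98:1--98:15.

\bibitem{PS} P. P. Pach and Cs. S\'andor, \textit{Multiplicative bases and an Erd\H{o}s problem}, Combinatorica 38 (2018), 1175--1203.

\bibitem{R} D. Raikov, \textit{On multiplicative bases for the natural series}, Mat. Sb. (N.S.) 3 (1938), 569--576.

\bibitem{T} R. Tijdeman, \textit{The chairman assignment problem}, Discrete Math. 32 (1980), 323--330.

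\bibitem{W} E. Wirsing, \textit{Das asymptotische Verhalten von Summen \"uber multiplikative Funktionen}, Math. Ann. 143 (1961), 75--102.

\end{thebibliography}

\end{document}
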